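\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Mor}{Mor}

\title{Comparing Legendrian links in exponential space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two rectangular diagrams with at most $n$ vertices that represent the same Legendrian link are connected by Legendrian elementary moves through diagrams with at most $2^{p(n)}$ vertices, where $p$ is a polynomial independent of the link. Consequently, equivalence of Legendrian links, and of transverse links, is decidable in exponential space. The main ingredient is a form of the Fuchs--Tabachnikov theorem in which one singly exponential number of stabilizations serves all isotopy classes of homeomorphisms between two links at once.
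\end{abstract}

\maketitle

\section{Introduction}

D.\,Fuchs and S.\,Tabachnikov~\cite{FT} showed that two Legendrian links of the same topological type in the standard contact three-sphere become equivalent after sufficiently many stabilizations. Telling them apart before they are stabilized is much harder. By a theorem of V.\,Colin, E.\,Giroux, and K.\,Honda~\cite{CGH}, only finitely many Legendrian knot types have a given topological type and Thurston--Bennequin number, but that theorem does not say how to recognize them. The recognition problem was proved to be decidable by I.\,Dynnikov and M.\,Prasolov~\cite{DP}, after the case of knots without symmetries had been treated by I.\,Dynnikov and V.\,Shastin~\cite{DS}.

The algorithm of~\cite{DP} comes with no bound on its running time. It needs generators of the symmetry group of the link, written as sequences of moves of rectangular diagrams. The generators are extracted from S.\,Matveev's hierarchies~\cite{Ma} and are then translated into moves by an unbounded enumeration.

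More is known about the purely topological problem. A.\,Coward and M.\,Lackenby~\cite{CL} bounded the number of Reidemeister moves between two diagrams of a link by a tower of exponentials of exponential height. G.\,Kuperberg~\cite{Ku} showed that the homeomorphism problem for closed oriented three-manifolds is elementary recursive. M.\,Lackenby~\cite{La} obtained a polynomial bound on Reidemeister moves, with the polynomial depending on the link type. These results concern the existence of \emph{some} homeomorphism or sequence of moves. In the Legendrian problem one cannot choose. Two links may be related by infinitely many isotopy classes of homeomorphisms, called \emph{morphisms}, and it is not known in advance which of them a Legendrian isotopy induces.

Our main result is a bound that depends neither on the link type nor on the morphism. As in~\cite{DP}, $\xi_+$ is the standard contact structure, $\xi_-$ is its mirror image, and the stabilizations of type~I are those that keep the $\xi_+$-Legendrian type of a diagram.

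\begin{theo}\label{main-th}
There is a polynomial $p$ with the following property. Let $R_1$ and $R_2$ be rectangular diagrams of links with at most $n$ vertices each. Then every morphism from $R_1$ to $R_2$ is induced by a chain of at most $2^{p(n)}$ stabilizations, followed by exchange moves, followed by at most $2^{p(n)}$ destabilizations. If the morphism comes from a $\xi_+$-Legendrian isotopy, then all these stabilizations and destabilizations can be taken of type~I.
\end{theo}

This replaces the topological part of the algorithm of~\cite{DP} by a single search of bounded size.

\begin{theo}\label{alg-th}
Equivalence of Legendrian links, and equivalence of transverse links, given by rectangular diagrams with at most $n$ vertices can be decided in space $2^{n^{O(1)}}$, and hence in doubly exponential time.
\end{theo}

Theorem~\ref{main-th} is deduced, by means of the commutation theorem of~\cite{DP}, from the next statement.

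\begin{theo}\label{ft-th}
There is a number $k=k(n)\leqslant2^{n^{O(1)}}$ with the following property. Take the $\xi_+$-Legendrian links of any two rectangular diagrams with at most $n$ vertices, and stabilize them until each component has $\tb=-2k-1$ and $\rot=0$. Then every morphism between the resulting links is induced by a Legendrian isotopy.
\end{theo}

To prove this, we regard a Legendrian link together with a morphism as a tight contact structure on a fixed link exterior. We show that any such structure can be made exponentially bounded by a product, possibly very long, of exponentially bounded homeomorphisms. The plan of this part is taken from the finiteness proof of Colin, Giroux, and Honda~\cite{CGH,CGHn}. The unbounded twisting is confined to prisms, the prisms carry only tori, and their union is essentially a graph manifold. Their statements contain no estimates, so we give a separate proof that yields them. No Haken hierarchy of the exterior and no hyperbolic geometry is involved.

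The bound is probably far from sharp, and we do not obtain a polynomial one. We have not computed the degree of $p$, and the algorithm is not meant to be practical. The conjecture of~\cite{DP} on finiteness of the set of non-destabilizable Legendrian types is not addressed here.

The paper has the following structure. Section~\ref{prelim-sec} collects definitions and the known results that we use. Section~\ref{tame-sec} explains how the size of a contact structure is measured. In Section~\ref{alg-sec} we describe the algorithm and prove the theorems above for Legendrian links, assuming Theorem~\ref{tame-th}. The latter is established in Sections~\ref{normal-sec} and~\ref{tori-sec}. Section~\ref{transverse-sec} deals with transverse links.

\section{Diagrams, morphisms and stabilizations}\label{prelim-sec}

We use the terminology of~\cite{DP}. Links are oriented, their components are numbered, and Legendrian links may have corners. A \emph{morphism} from $L_1$ to $L_2$ is an isotopy class of homeomorphisms $(\mathbb S^3,L_1)\to(\mathbb S^3,L_2)$ respecting all orientations and the numbering. Contact structures are cooriented. We pass freely between the smooth and PL categories.

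A rectangular diagram $R$ defines a link $\widehat R$ that is Legendrian for both $\xi_+$ and $\xi_-$. Each elementary move induces a morphism. An exchange move keeps both Legendrian types. A type~I stabilization keeps the $\xi_+$-type and stabilizes the $\xi_-$-type, with either sign available on any component. For type~II the roles are reversed. The set $\Mor_0(R_1,R_2)$ consists of the morphisms induced by chains of exchange moves. The sets $\Mor_+(R_1,R_2)$ and $\Mor_-(R_1,R_2)$ are obtained by also allowing (de)stabilizations of type~I and of type~II, respectively.

\begin{theo}\label{dp-th}
\emph{(i)} A morphism induced by a $\xi_\pm$-Legendrian isotopy from $\widehat R_1$ to $\widehat R_2$ belongs to $\Mor_\pm(R_1,R_2)$.

\emph{(ii)} $\Mor_+(R_1,R_2)\cap\Mor_-(R_1,R_2)=\Mor_0(R_1,R_2)$.
\end{theo}

Part~(ii) is~\cite[Theorem~4.7]{DP}. Part~(i) is usually stated without mentioning morphisms~\cite{NT,OST}. It is proved by following the given generic isotopy of fronts and replacing each of its elementary steps by moves made at the same place, so the resulting chain induces the given morphism.

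For a Legendrian knot, the numbers $\tb\pm\rot$ are odd. A stabilization lowers one of them by two and keeps the other.

\begin{defi}
Let $\Lambda$ be a Legendrian link in a tight three-sphere. An integer $k$ is \emph{large enough} for $\Lambda$ if $\tb-|\rot|\geqslant-2k-1$ for each component. In this case $\Lambda^{[k]}$ denotes the stabilization of $\Lambda$ all of whose components have $\tb=-2k-1$ and $\rot=0$. A morphism from $\Lambda_1$ to $\Lambda_2$ is \emph{$k$-realizable} if the corresponding morphism from $\Lambda_1^{[k]}$ to $\Lambda_2^{[k]}$ is represented by a contactomorphism.
\end{defi}

Stabilizations are made in small balls here, so they induce well defined morphisms. For a fixed $k$, the $k$-realizable morphisms form a groupoid, and they are all $(k+1)$-realizable. The tight structure on $\mathbb S^3$ is unique, and its contactomorphism group is connected~\cite{El}. So, in the standard sphere, `contactomorphism' can be replaced by `Legendrian isotopy'. By Bennequin's inequality, $k$ is large enough as soon as $k\geqslant g-\tb$ for every component, $g$ being its genus.

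\begin{lemm}\label{ball-lem}
Suppose that Legendrian links $\Lambda_1$ and $\Lambda_2$ agree outside the interior of a ball that meets each of them in one unknotted arc. Then the morphism from $\Lambda_1$ to $\Lambda_2$ supported in this ball is $k$-realizable for any $k$ that is large enough for both links.
\end{lemm}

\begin{proof}
Make the boundary sphere convex, so that it crosses a standard neighborhood of the link in two standard meridian discs. Perform the stabilizations of the component in question inside the ball. Capping the ball off by a standard ball with a straight Legendrian arc turns the two stabilized arcs into Legendrian unknots in a tight sphere. They have equal classical invariants, hence are isotopic~\cite{EF}. The isotopy can be chosen fixed on the cap, since long and closed Legendrian knots have the same classification~\cite{FT}. Finally, all homeomorphisms supported in the ball that take one unknotted arc to the other induce the same morphism.
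\end{proof}

We use the basic tools of convex surface theory~\cite{Gi1,Ho1} without comment: convex perturbation, flexibility, Legendrian realization, edge rounding, and Giroux's criterion. We also need the following facts about tight contact structures.

\begin{enumerate}
\item[(C1)] On a ball or on $\mathbb S^2\times I$, a tight structure is determined, up to isotopy relative to the boundary, by its germ at the convex boundary~\cite{El}.

\item[(C2)] If the dividing set of a convex annulus has more endpoints on one boundary circle than on the other, there is a bypass along the former. The same holds for a convex disc with more than two endpoints. Let a bypass be attached to a convex torus along a ruling curve of class $h$. If there are more than two dividing curves, their number drops by two. If there are two, of class $\gamma$ with $|\gamma\cdot h|>1$, they are replaced by two curves of a class $\gamma_1$ with $|\gamma\cdot\gamma_1|=1$ and $|\gamma_1\cdot h|<|\gamma\cdot h|$; see~\cite{Ho1}.

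\item[(C3)] An attaching arc for a bypass on the convex boundary of a tight ball has one of two forms, which are mirror images of each other. For one form, attachment from inside keeps the dividing set connected, and then the bypass exists in the ball. For the other, attachment from outside keeps it connected~\cite{Ho3}.

\item[(C4)] Let $\Sigma$ be a compact oriented surface with boundary. A tight structure on $\Sigma\times\mathbb S^1$ whose boundary is convex, with fibers as dividing curves, is isotopic to an $\mathbb S^1$-invariant one~\cite{Gi2,Ho2}.
\end{enumerate}

\section{Tame contact structures}\label{tame-sec}

A number is called \emph{small} if it is at most $q(n)$, and \emph{moderate} if it is at most $2^{q(n)}$. Here $q$ is a polynomial that may change from one occurrence to another but never depends on the link or on the contact structure.

The \emph{size} of a polyhedron is its number of simplices. The size of a PL map is the number of simplices in a subdivision on which it is linear. Such objects are called small or moderate according to their size.

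Two elementary observations will be used repeatedly.

\begin{enumerate}
\item[(M1)] A composition of a small number of moderate homeomorphisms is moderate. Indeed, a composition of $r$ maps of size $A$ is linear on each of at most $A^r$ convex cells with $O(r)$ facets.

\item[(M2)] Consider moderate surfaces of genus at most one with moderate systems of disjoint curves and arcs. Two homeomorphic such pairs are related by a moderate homeomorphism. It can be chosen to extend a given moderate map of the boundaries whenever some homeomorphism does. Isotopic moderate homeomorphisms are joined by a moderate isotopy.
\end{enumerate}

For~(M2), cut the surfaces into discs along graphs of polynomial size, and realize the triangulated discs linearly as convex polygons. For isotopies, remove bigons one at a time and use the Alexander trick. These constructions raise the size to a fixed power, so we take care to nest them only a bounded number of times. Note also that a homology class on a standard torus is represented by a moderate multicurve if and only if its coordinates are moderate.

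In what follows, contact structures are considered up to isotopy relative to the boundary.

\begin{defi}
Let $Y$ be a moderate three-manifold with a tight contact structure whose boundary is convex and has a moderate dividing set. By a \emph{tangle} in $Y$ we mean a system of disjoint proper arcs, framed by ribbons, with endpoints on the dividing set. The structure is \emph{tame} if there is a moderate number $A$ such that every tangle of size $m$ is isotopic, relative to its endpoints, to a Legendrian tangle whose contact framing differs from the given one by at most $Am^2$ twists.
\end{defi}

\begin{lemm}\label{tame-lem}
Let $Y$ be as in this definition.
\begin{enumerate}
\item[(i)] Tameness is preserved by moderate homeomorphisms.
\item[(ii)] If $Y$ is moderately homeomorphic to a cube or to $\mathbb S^2\times I$, then it is tame.
\item[(iii)] Let $S\subset Y$ be a moderate proper convex surface with Legendrian or empty boundary and a moderate dividing set. If $Y$ cut along $S$ is tame, then so is $Y$. Any moderate disc can be isotoped to such a surface.
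\end{enumerate}
Assertions \emph{(i)} and \emph{(iii)} may be applied a small number of times in succession.
\end{lemm}

\begin{proof}
A moderate homeomorphism multiplies the size of a tangle by a moderate factor, which gives~(i).

In~(ii), use (M2) to make each dividing curve an equator. Cone off each boundary sphere. A tangle of size $m$ becomes a ribbon graph in $\mathbb S^3$ with one or two vertices, and it has a diagram with $O(m^2)$ crossings. Adding $O(m^2)$ cusps turns the diagram into the front of a Legendrian graph, whose framing differs from the given one by $O(m^2)$ twists. Delete standard balls around the vertices. The edges now end on the dividing curves in the prescribed way, and (C1) identifies the remaining manifold with $Y$.

In~(iii), put the tangle in general position and drag its intersections with $S$ to the dividing set of $S$. This multiplies the size by a moderate factor. Make the tangle Legendrian in the cut manifold. Near $S$ its ends can be directed along the transverse contact vector field, so they match.

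If $S$ is a disc, make its boundary meet the dividing set, realize it as a Legendrian curve, and make $S$ convex. By tightness, its dividing set consists of arcs, which can be drawn as straight chords. So the size of the dividing set, too, is multiplied by a moderate factor. Since each step only contributes such factors, the last claim follows.
\end{proof}

We now fix a link $L$ of the topological type of a rectangular diagram with at most $n$ vertices, and present it as follows. There are a segment $B$ of the vertical axis in $\mathbb R^3\subset\mathbb S^3$ and $m=O(n)$ half-planes bounded by the axis, called \emph{pages}. The link consists of $m$ disjoint subintervals of $B$ and of arcs $a_1,\dots,a_m$, one in each page. Adding a vertex if necessary, we assume that $a_1$ joins the endpoints of $B$. This is an arc presentation with its vertices stretched to intervals.

Let $D_j$ be the disc cut off by $a_j$ from its page. Let $N(L)$ be a tubular neighborhood of $L$, and let $X$ be its exterior. The arcs of $B\cap X$ are called \emph{tunnels}. Each $a_j$ is framed by its own page, and $B$ is framed by any page. All these objects are small polyhedra.

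\begin{defi}
A tight contact structure on $\mathbb S^3$ is \emph{admissible} if:
\begin{enumerate}
\item the graph $L\cup(B\cap N(L))$ is Legendrian, with small twisting along each edge;
\item $N(L)$ is a standard neighborhood of $L$, and the dividing set of $\partial X$ is small and contains the endpoints of the tunnels.
\end{enumerate}
\end{defi}

If $R$ has at most $n$ vertices, then the components of $\widehat R$ have small genus and small $|\tb|$. So, by the neighborhood theorem for Legendrian links, any morphism from $L$ to $\widehat R$ has a representative $f$ for which $f^*\xi_+$ is admissible.

\begin{theo}\label{tame-th}
For every admissible $\xi$ there is a homeomorphism $\phi$ of $X$ such that $\phi^*\xi$ is tame on $X$, and $\phi$ is a product of moderate homeomorphisms identical on $\partial X$.
\end{theo}

The number of factors is not bounded here. The proof occupies Sections~\ref{normal-sec} and~\ref{tori-sec}.

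\section{The algorithm}\label{alg-sec}

For admissible $\xi$ and $\xi'$, write $\xi\approx_k\xi'$ if the identity morphism from $(L,\xi)$ to $(L,\xi')$ is $k$-realizable.

\begin{prop}\label{tame-equiv-prop}
If $\xi$ and $\xi'$ are admissible and tame on $X$, then $\xi\approx_k\xi'$ for a moderate~$k$.
\end{prop}

\begin{proof}
We connect $(L,\xi)$ with a Legendrian link that does not depend on $\xi$.

By tameness we may assume that $L\cup B$ is a Legendrian graph with moderate twisting along each edge. After a moderate number of stabilizations, the twisting along each edge of $B$ is negative. Then a thin cylinder $U$ around $B$ has coordinates $(x,y,\theta)$ in which
\begin{equation}\label{model-eq}
\xi=\ker(\cos\theta\,dx-\sin\theta\,dy),
\end{equation}
and $B$ is a segment of the $\theta$-axis of moderate length starting in $[0;2\pi)$. After a smooth isotopy of the pages, we may also assume that the $j$th page meets $U$ in the half-plane of polar angle $\varphi_j=2\pi j/m$.

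In this half-plane all vertical segments are Legendrian, and so are the radial segments with
\begin{equation}\label{height-eq}
\theta\equiv\pi/2-\varphi_j\pmod\pi.
\end{equation}
After a small Legendrian isotopy, $a_j$ leaves $B$ along two such radial segments.

For $j=1,\dots,m$ in turn, replace $a_j$ by the arc in $U$ made of these two segments and a vertical one. The link now lies in $U$. By the contact disc theorem~\cite{Ge}, the coordinates on $U$ extend to a contactomorphism onto the standard sphere, in which we regard $\mathbb R^3$ with the structure~\eqref{model-eq} as a fixed open subset. Scaling $(x,y)$, we may assume that the radial segments have length one.

Next, slide the $2m$ radial segments down in their pages, one at a time and starting from the lowest. Move them to negative values of $\theta$ that are chosen once and for all, satisfy~\eqref{height-eq}, and go in the same order. The result is a fixed Legendrian link $\Lambda_0$.

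Each replacement and each slide pushes an arc of the link across a disc in a page, so Lemma~\ref{ball-lem} applies to it. Every intermediate link has moderate $|\tb|$, since its contact framing differs from the page framing by a moderate amount. Hence the resulting morphism from $(L,\xi)$ to $\Lambda_0$ is $k$-realizable for a moderate $k$.

Topologically, this morphism moves $L$ within the pages into a thin cylinder around $B$, and then embeds the cylinder so that the pages go to the prescribed half-planes. Any two such embeddings are isotopic through such embeddings. So $\xi'$ gives the same morphism from $L$ to $\Lambda_0$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ft-th}]
By Theorem~\ref{tame-th} there is an admissible structure $\xi_0$ that is tame on $X$. Let $\mathscr G$ be the set of homeomorphisms of $X$ identical on $\partial X$ whose size obeys the moderate bound of that theorem. The structures $\tau^*\xi_0$, $\tau\in\mathscr G$, are tame with a common bound. By Proposition~\ref{tame-equiv-prop}, there is a moderate $k$ such that all of them, and all the tame structures produced by Theorem~\ref{tame-th}, are $\approx_k$-equivalent to $\xi_0$.

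The relation $\approx_k$ is transitive and is preserved under pulling back. Therefore, $\phi^*\xi_0\approx_k\xi_0$ for every $\phi$ in the group generated by $\mathscr G$, with the same $k$. For any admissible $\xi$, this group contains an element $\phi$ with $\phi^*\xi\approx_k\xi_0$. Hence
$$\xi\approx_k(\phi^{-1})^*\xi_0\approx_k\xi_0.$$
Thus all admissible structures are $\approx_k$-equivalent.

Now let $\eta$ be a morphism from $\widehat R_1$ to $\widehat R_2$. Choose $f_i:(\mathbb S^3,L)\to(\mathbb S^3,\widehat R_i)$ so that $f_2f_1^{-1}$ represents $\eta$ and both structures $f_i^*\xi_+$ are admissible. The relation $f_1^*\xi_+\approx_kf_2^*\xi_+$ says that $\eta$ is $k$-realizable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-th}]
By mirror symmetry, Theorem~\ref{ft-th} holds for $\xi_-$ as well. Apply type~I stabilizations to $R_1$ and $R_2$ until every component has $\tb=-2k-1$ and $\rot=0$ with respect to $\xi_-$. This takes a moderate number of moves. Let $R_1'$ and $R_2'$ be the resulting diagrams, and let $\eta'$ be the morphism between them corresponding to the given morphism $\eta$. By Theorems~\ref{ft-th} and~\ref{dp-th}(i), we have $\eta'\in\Mor_-(R_1',R_2')$.

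If $\eta$ comes from a $\xi_+$-Legendrian isotopy, then $\eta'\in\Mor_+(R_1',R_2')$, too. In general, we achieve this by a moderate number of additional type~II stabilizations, in the same way. In both cases Theorem~\ref{dp-th}(ii) shows that $\eta'$ is induced by exchange moves.
\end{proof}

The algorithm for Legendrian links is now as follows. Its input is a pair of diagrams $R_1$ and $R_2$.

\subsection*{Step 1.}
Compute $k(n)$ and construct $R_1'$ and $R_2'$ by type~I stabilizations, as in the last proof.

\subsection*{Step 2.}
Answer `True' if the combinatorial types of $R_1'$ and $R_2'$ are connected by exchange moves, and `False' otherwise.

\smallskip
A positive answer is correct, since all the moves used keep the $\xi_+$-type. A negative one is correct by the proof above. Step~2 is a reachability problem in a graph whose vertices are recorded by a moderate number of bits and whose edges are recognized in time polynomial in this number. By Savitch's theorem it is solvable in moderate space. This proves the Legendrian part of Theorem~\ref{alg-th}.

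\section{A normal form of a contact structure}\label{normal-sec}

This section contains the first half of the proof of Theorem~\ref{tame-th}.

\begin{prop}\label{normal-prop}
Let $\xi$ be admissible. After an isotopy of $\xi$ relative to $N(L)$, there is a Legendrian graph $\mathscr K\subset X$ with the following properties.
\begin{enumerate}
\item The exterior $Y$ of $\mathscr K$ in $X$ is small, and $\partial Y$ is convex with a moderate dividing set.
\item A small number of moderate discs cut $Y$ into moderate images of cubes and of a manifold
$$N=(\mathscr T\times I)\cup J.$$
Here $\mathscr T$ is a union of a small number of moderate tori. The part $J$ is a moderate $I$-bundle with a small number of vertical boundary annuli, attached along its horizontal boundary $\partial_hJ$ to $\mathscr T\times\partial I$.
\end{enumerate}
\end{prop}

\subsection*{Shortest tunnels}
A framed Legendrian arc with negative twisting has a standard neighborhood $\mathbb D^2\times[0;\pi w]$ with the contact structure~\eqref{model-eq}, in which the framing is constant. We call it a \emph{tube} of \emph{length} $w$, and we call $\theta/\pi$ the \emph{height}. The dividing set of its lateral surface consists of two helices. They meet each vertical line at unit intervals of height.

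Among all Legendrian realizations of the tunnels with lengths at least $10$, choose one with the least total length. Isotope $\xi$ so that these arcs are the tunnels themselves. Remove their tubes from $X$, and make the remaining parts of the discs $D_j$ convex, with Legendrian boundaries meeting the dividing set. The dividing sets of these discs consist of arcs, which we call \emph{chords}. Only a small number of chords have an endpoint off the tubes.

Cutting along the $D_j$ leaves a ball $C$. Its dividing set $\Gamma$ is connected, because $\xi$ is tight. The curves $\partial D_j$ cut the lateral surfaces of the tubes into a small number of vertical \emph{strips} lying in $\partial C$. The points where $\Gamma$ crosses the middle lines of the strips are said to be \emph{marked}.

\begin{lemm}\label{order-lem}
Let $p_1,p_2,\dots$ be the marked points, listed by height, of a strip on a tube of length at least $12$. No three consecutive ones span an attaching arc of a bypass in $C$. The cyclic order of these points on $\Gamma$ is
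$$p_1,\ p_3,\ p_5,\ \dots,\ p_6,\ p_4,\ p_2.$$
\end{lemm}

\begin{proof}
Attaching such a bypass to the tube would remove one full turn from its helices. By~(C1), the enlarged tube would be a standard neighborhood of a Legendrian tunnel shorter by two, contrary to our choice.

So, by~(C3), all the arcs $p_ip_{i+1}p_{i+2}$ have the same form. The form is determined by the product of two signs: the cyclic order of the three points on $\Gamma$, and the direction in which $\Gamma$ crosses the strip at $p_{i+1}$. The second sign alternates with $i$, hence so does the first.

Let $I_i$ be the arc of $\Gamma$ between $p_i$ and $p_{i+1}$ that contains $p_{i+2}$. The vertical segments $p_ip_{i+1}$ and $p_{i+2}p_{i+3}$ are disjoint and lie on the same side of $\Gamma$, so $p_{i+3}\in I_i$. By the alternation, $p_{i+3}$ lies in the part of $I_i$ between $p_{i+2}$ and $p_{i+1}$. Thus $I_{i+1}\subset I_i$ for all $i$, which gives the stated order.
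\end{proof}

An outermost chord with both ends on one vertical line of a tube joins two neighboring marked points directly along $\Gamma$. By the lemma, this can happen only near the ends of a tube. So the number of outermost chords is small. Consequently, the chords split into a small number of \emph{bands}. A band is either a single chord or a family of adjacent parallel chords running between two fixed vertical lines.

By flexibility, we may assume that between any two neighboring chords of a band there is a Legendrian arc along which $\xi$ is tangent to $D_j$. Call such arcs \emph{rungs}. They extend along Legendrian radii of the tubes to the tunnels.

\begin{lemm}\label{spiral-lem}
All but a small number of marked points lie in a small number of disjoint annuli $A_s\subset\partial C$ with the following properties.
\begin{enumerate}
\item Each $A_s$ consists alternately of pieces of strips and of parts of bands between two rungs. No strip occurs in it twice.
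\item The curve $\Gamma$ meets $A_s$ in two spirals, and one turn along a spiral changes the height by two.
\end{enumerate}
\end{lemm}

\begin{proof}
Call a marked point \emph{special} if its height is within $10$ of an end of its strip, or of an end of an extreme chord of a band adjacent to the strip. The special points cut $\Gamma$ into a small number of arcs. We may ignore those arcs that visit no strip twice.

On any other arc, take two successive visits $q,q'$ to the same strip. By Lemma~\ref{order-lem} their heights differ by two, so $\Gamma$ crosses the strip at $q$ and $q'$ in the same direction. As neither point is special, the chords that follow $q$, $q'$, and the marked point between them lie in one band. So the next marked points after $q$ and $q'$ are again in one strip, two units apart. The same holds backwards.

Therefore, the whole arc is a spiral. It visits each strip at most once per turn, since the same argument applies to a pair of visits that is closest along $\Gamma$. The vertical segments such as $qq'$ sweep out an annulus.

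The midpoints of these segments are not special, and they lie on a second arc of the same kind. Two annuli obtained in this way overlap only if they come from such a pair of arcs. Keep one annulus for each pair, and trim a few turns at its ends so that its boundary crosses the bands along rungs.
\end{proof}

Choose disjoint \emph{prisms} $P_s\cong\mathbb D^2\times I$ in $C$ with lateral surfaces $A_s$.

\subsection*{Matching equations}
Collapse the tubes onto the tunnels, extending the discs $D_j$ radially. Let $\mathscr K_0$ consist of the rungs that lie in the curves $\partial A_s$, together with all points of the tunnels within height $10$ of one of the following:
\begin{enumerate}
\item an end of such a rung;
\item a marked point not covered by the annuli $A_s$;
\item an end of a tunnel.
\end{enumerate}
This is a Legendrian graph. Its intersection with the tunnels has small total length, and it contains the boundaries of the end discs of all the prisms.

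The components of the tunnels minus $\mathscr K_0$ will be called \emph{segments}. The rungs in $\mathscr K_0$ cut the discs $D_j$ into a small number of regions. Call a region a \emph{rectangle} if it is covered by prisms on both sides, and a \emph{window} otherwise. Each segment is entirely surrounded by prisms. Hence all regions adjacent to it are rectangles, and the boundary of a window lies in $\mathscr K_0\cup\partial X$.

Let $u_e$, $u_\rho$, and $u_s$ be the vertical lengths of a segment $e$, a rectangle $\rho$, and a prism $P_s$, respectively. For each vertical side of $\rho$, and for each face of $P_s$ lying in one of the $D_j$, we have
\begin{equation}\label{matching-eq}
u_\rho=\sum_{e\subset\text{side}}u_e+(\text{small}),\qquad
u_s=\sum_{\rho\subset\text{face}}u_\rho+(\text{small}).
\end{equation}

This is a system $Mu=b$, $u\geqslant0$, of small dimensions, in which $M$ is an integer matrix and all entries of $M$ and $b$ are small. Its solution set is the sum of the convex hull of its vertices and the cone $\{v\geqslant0:Mv=0\}$. By Cramer's rule, the vertices are moderate, and the extreme rays of the cone contain moderate integer vectors. This is the usual estimate of normal surface theory; cf.~\cite{HLP}.

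Adding up a small number of those vectors, we get a moderate integer solution $v\geqslant0$ of $Mv=0$ with the largest possible support. Then
\begin{equation}\label{thin-eq}
v_e=0\quad\Longrightarrow\quad u_e\text{ is moderate}.
\end{equation}

Take $v_e$ points on each segment, $v_\rho$ horizontal arcs in each rectangle, and $v_s$ horizontal discs in each prism. Since $Mv=0$, they fit together into a closed embedded moderate surface $\mathscr T$, possibly empty. If several components have the same coordinates, keep only one of them. This does not change the support of $v$.

\begin{lemm}\label{euler-lem}
Every component $T$ of $\mathscr T$ is a torus.
\end{lemm}

\begin{proof}
Since $T$ lies in $\mathbb S^3$, it can be cooriented. Restore the tubes. Then $T$ consists of $V$ meridian discs of the tubes and of $F$ discs in $C$, the latter glued along $E$ arcs in the $D_j$. We have $\chi(T)=V-E+F$.

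To each point of $T\cap\partial D_j$ assign a copy of $\mathbb R$ that extends the vertical line through this point. It is measured by height and oriented by the coorientation of $T$. An arc of $T$ across a strip or a rectangle identifies the lines at its two ends by the isometry that follows the dividing arcs there.

Going around any of the $V+F$ discs, we obtain a translation, which we call its holonomy. Each arc is traversed once in each direction, so the holonomies add up to zero.

The holonomy of a meridian disc is $2\varepsilon$, where $\varepsilon=\pm1$ is the handedness of the helices. If the round tube is replaced by a square one, the dividing arcs on its faces become horizontal. So rounding one edge contributes $\varepsilon/2$.

A disc in $C$ with $r$ arcs in the $D_j$ passes $2r$ edges of $\partial C$. After they are rounded, its holonomy is the shift of the spiral, that is, $\pm2$. The sign is determined by the form of a vertical attaching arc. By Lemma~\ref{order-lem}, this is the form for which attachment from outside keeps the dividing set connected. The same is true for a tube, viewed as a ball. So the rounded holonomy is $2\varepsilon$, and the unrounded one is $(2-r)\varepsilon$.

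The numbers $r$ add up to $2E$. Therefore $2\varepsilon(V+F-E)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{normal-prop}]
Let $\mathscr K$ be the union of $\mathscr K_0$ and all segments with $v_e=0$. The graph and the prisms are determined by a small number of arcs in the $D_j$ and in the strips. So, after an isotopy, they are small polyhedra. The twisting along the rungs is zero, and along the other edges of $\mathscr K$ it is moderate by~\eqref{thin-eq}. Removing a standard neighborhood of $\mathscr K$, we get the first assertion.

Cut $Y$ along the windows, the rectangles with $v_\rho=0$, and the end discs of the prisms with $v_s>0$. These prisms, glued along the remaining rectangles and around the remaining segments, form a manifold $N'$. The other pieces are the balls into which the end discs cut the rest of $C$.

Let $J$ be the union of the product regions between consecutive pieces of a thickened $\mathscr T$ in the prisms, in the thickened rectangles, and in the tubes around the segments. Consecutive points on a segment are ends of consecutive arcs in each adjacent rectangle, and consecutive arcs lie on consecutive discs in each adjacent prism. Hence $J$ is an $I$-bundle over a surface.

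Its vertical boundary is made of pieces that correspond to the gaps between neighboring rectangles or neighboring segments, so it has a small number of components. Each torus either meets this vertical boundary or is alone in its component of $N'$. So the number of tori is small as well.

The rest of $N'$ consists of the regions above the highest and below the lowest piece of $\mathscr T$ in each tube, rectangle, and prism. Remove them in this order. When it is removed, each region is a ball attached along a disc. This gives a moderate homeomorphism from $N'$ onto $(\mathscr T\times I)\cup J$.
\end{proof}

\section{Untwisting along tori}\label{tori-sec}

We first simplify the topology of $N$. This corresponds to the elimination of discs of contact in~\cite{CGHn}. We use repeatedly that $\mathbb S^3$ contains neither closed non-orientable surfaces nor non-separating ones.

\begin{lemm}\label{graph-lem}
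A small number of successive cuts along moderate discs turn $N$ into pieces moderately homeomorphic to cubes, to copies of $\mathbb S^2\times I$, and to manifolds $Z$ of the following kind.

The manifold $Z$ is glued along boundary tori, by moderate maps, from a small number of solid tori and products $\Sigma\times\mathbb S^1$ with $\Sigma$ a small planar surface. Each product has a boundary component in $\partial Z$. On each gluing torus, the fibers or meridians of the two adjacent parts have different slopes.
\end{lemm}

\begin{proof}
We maintain a decomposition $N=W\cup J$ with $\partial_hJ\subset\partial W$. Each component of $W$, called a \emph{block}, is $\mathbb T^2\times I$, a solid torus, or $\mathbb S^3$, with some open balls removed. Initially $W=\mathscr T\times I$. By a \emph{circle} we mean a boundary component of $\partial_hJ$. Apply the first applicable operation from the following list, as long as there is one.

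(a) Suppose that a component of $J$ is a bundle over a disc. Cut it along its middle disc and absorb the two halves into the adjacent blocks.

(b) Suppose that a circle bounds a disc in $\partial W$. Take an innermost such disc $D$. Since (a) does not apply, $D$ lies in $\partial N$. Let $Q$ be the vertical annulus of $J$ adjacent to $D$, and let $c$ be its other boundary circle. Fill in the pocket $D\cup Q$ with $D\times I$, and add this to $J$. Cover the new free disc with a two-handle attached to $W$ along $c$.

Both additions are balls glued along discs, so $N$ changes by a homeomorphism. The block containing $c$ is punctured or compressed, and it remains a block. If a closed component of $J$ appears, it is a copy of $\mathbb T^2\times I$ joining two different blocks, and we merge the three into one block.

(c) Suppose that a circle is a meridian of a solid torus block. Cut $N$ along a meridian disc of this block whose boundary misses $\partial_hJ$.

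Operations (a) and (b) reduce the number of vertical annuli, and (c) reduces the number of tori in $\partial W$. Neither number ever grows, so the process has small length.

Sizes stay moderate. Operations (a) and (b) only add standard handles along original circles, which are pairwise disjoint. The disc in~(c) is found by applying (M2) to the block in question, and this is done at most once for each block. Elsewhere this disc only enters the maps by which later pockets are glued in. The homeomorphisms are composed with the help of~(M1).

At the end, $\partial_hJ$ consists of essential annuli on tori. For each spherical boundary component, cut off a copy of $\mathbb S^2\times I$ by a disc. The components of $J$ are now bundles over annuli or M\"obius bands. Regard each of the latter as a solid torus block, attached through a bundle over an annulus that winds twice around it.

In each solid torus block that meets $J$, take a boundary-parallel torus. In a block $\mathbb T^2\times I$, take the middle torus if the two sides carry annuli of different slopes. These are the gluing tori. Apart from solid tori, the parts into which they cut $N$ are circle bundles whose fibers are parallel to the annuli. These bundles are products with planar bases, since they lie in $\mathbb S^3$. Straightening the annuli and their gluing maps in each block by~(M2) makes the product structures moderate.

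Each product is either a whole component or contains a vertical boundary annulus of $J$, so it meets $\partial Z$. The slopes on a gluing torus are different by construction, and because (c) does not apply.
\end{proof}

In the next two lemmas, $Z$ is embedded in $\mathbb S^3$ by a moderate map and carries the restriction of a tight structure on $\mathbb S^3$. Its boundary is convex, with a moderate dividing set.

\begin{lemm}\label{gluing-lem}
The gluing tori of $Z$ can be made convex with moderate dividing sets.
\end{lemm}

\begin{proof}
Let $T$ be a gluing torus, and let $h$ and $h'$ be its two distinguished classes. They are moderate, and $h\cdot h'\ne0$. Each of them either bounds a meridian disc on its side of $T$ or is joined by a vertical annulus to a fiber in $\partial Z$. That fiber can be realized as a Legendrian curve meeting the dividing set a moderate number of times. Let $A$ be a moderate number exceeding all these intersection numbers and all the numbers $2|h\cdot h'|+4$.

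Let $a$ and $a'$ be the geometric intersection numbers of the dividing set of $T$ with $h$ and $h'$. Choose disjoint convex representatives of the gluing tori so that the sum of $a+a'$ over all of them is minimal.

Suppose that $a>A$ for some $T$. By~(C2), the disc or annulus provides a bypass along $h$ that misses the other tori. Attach it. If $T$ has more than two dividing curves, then $a$ decreases and $a'$ does not increase.

Otherwise, the class $\gamma$ of the dividing curves changes to $\gamma_1$, with $\gamma\cdot\gamma_1=1$ and $|\gamma_1\cdot h|<|\gamma\cdot h|$. From $h=(h\cdot\gamma_1)\gamma+(\gamma\cdot h)\gamma_1$ we get
$$|\gamma_1\cdot h'|\leqslant\frac{|h\cdot h'|+|\gamma_1\cdot h|\,|\gamma\cdot h'|}{|\gamma\cdot h|}<1+|\gamma\cdot h'|.$$
Again $a$ decreases and $a'$ does not increase. This contradicts minimality.

Thus $a\leqslant A$, and similarly $a'\leqslant A$. So the class of the dividing curves and their number are moderate.
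\end{proof}

\begin{lemm}\label{product-lem}
Let $P=\Sigma\times\mathbb S^1$ be one of the products in $Z$, and let $\partial P$ be convex with a moderate dividing set. Then the contact structure on $P$ becomes tame after applying a product of moderate homeomorphisms identical on $\partial P$.
\end{lemm}

\begin{proof}
A solid torus with a moderate boundary dividing set is tame by Lemma~\ref{tame-lem}. In general we consider three cases.

\emph{Case 1: $P$ contains no Legendrian fiber with twisting zero.}
Let $T_0,\dots,T_r$ be the boundary tori. Join $T_0$ to each $T_j$, $j\geqslant1$, by disjoint small vertical annuli. Make them convex, with Legendrian boundary circles that meet the dividing set in a moderate non-zero number of points.

The annuli have no closed dividing curves. Indeed, such a curve would be essential, and a parallel curve could be realized as a Legendrian fiber with twisting zero. So the dividing set of the $j$th annulus differs from a moderate one by a power of the Dehn twist.

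The twist in the fiber direction along a torus parallel to $T_j$ restricts to the Dehn twist of the $j$th annulus and leaves the other annuli fixed. Apply suitable powers of these twists and cut along the annuli. What remains is a solid torus, so Lemma~\ref{tame-lem} applies.

\emph{Case 2: $P$ is a thickened torus.}
Some slope $\mu$ on its middle torus bounds a compressing disc in $\mathbb S^3$. This slope spans the left or the right kernel of the Seifert form of the torus. The form has rank one, and its entries are linking numbers of moderate curves. So $\mu$ is moderate, and we may take it as the fiber. A Legendrian fiber with twisting zero would then be an unknot with $\tb=0$. This is impossible, so we are in Case~1.

\emph{Case 3: $P$ contains a Legendrian fiber with twisting zero.}
Using its Legendrian push-offs, choose disjoint convex tori $T_j'$ parallel to the $T_j$, each containing such a fiber. Their dividing curves are fibers.

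Among all systems of convex tori parallel to the $T_j$ whose dividing curves are fibers, take one with the least number of dividing curves. This number is moderate. Otherwise, by~(C2), a horizontal annulus between $T_j$ and $T_j'$ would give a bypass that reduces it. The collars between $T_j$ and $T_j'$ are now covered by Case~2.

By~(C4), the structure on the remaining copy of $\Sigma\times\mathbb S^1$ may be assumed $\mathbb S^1$-invariant. Let $\Delta$ be the dividing set of $\Sigma\times\{\mathrm{pt}\}$. It has a moderate number of arcs and no contractible closed components.

Moreover, $\Delta$ does not have three parallel closed components. The layer between the outer two would contain linearly foliated tori of every slope, including one that compresses in $\mathbb S^3$, and this would again give an unknot with $\tb=0$. So the number of closed components is small.

It follows that the pair $(\Sigma,\Delta)$ has an abstract triangulation of moderate size. By~(M2), some homeomorphism $f$ of $\Sigma$ identical on the boundary takes $\Delta$ to a moderate multicurve. As $\Sigma$ is planar, $f$ is isotopic to a product of Dehn twists along standard small curves enclosing one or two holes. So $f\times\mathrm{id}$ is isotopic to a product of moderate homeomorphisms.

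After applying it, cut along $\Sigma\times\{\mathrm{pt}\}$, and then cut $\Sigma\times I$ along small discs into a cube. Lemma~\ref{tame-lem} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tame-th}]
Take $Y$ from Proposition~\ref{normal-prop}. Cut it along the discs provided by that proposition and by Lemma~\ref{graph-lem}, making them convex, and then along the tori of Lemma~\ref{gluing-lem}. All the pieces have moderate boundary dividing sets.

The balls, the copies of $\mathbb S^2\times I$, and the solid tori are tame. The products become tame after applying the homeomorphisms of Lemma~\ref{product-lem}. Their factors extend by the identity to moderate homeomorphisms of $X$. By Lemma~\ref{tame-lem}, $Y$ is then tame. Any tangle in $X$ can be pushed off $\mathscr K$ into $Y$ at the cost of a moderate factor in size, so $X$ is tame as well.
\end{proof}

\section{Transverse links}\label{transverse-sec}

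Transverse link types correspond to Legendrian link types viewed up to negative stabilizations~\cite{EFM,NT}. The self-linking number of a component is $\tb-\rot$. We show that only a small number of negative stabilizations can matter.

\begin{lemm}\label{cancel-lem}
There is a small number $t_0$ with the following property. Let $\Lambda$ be obtained by negative stabilizations from the Legendrian link of a diagram with at most $n$ vertices. Let $K$ be a component of $\Lambda$ with $\tb(K)<-t_0$. Then any two negative destabilizations of $\Lambda$ along $K$ are Legendrian isotopic.
\end{lemm}

\begin{proof}
Put $t=-\tb(K)$. Take a Seifert surface for $K$ of small genus that meets the other components in a small number $r$ of points. Let $S$ be its part in the exterior of a standard neighborhood of $\Lambda$. Make $S$ convex, with ruling curves as its boundary.

Then $S$ has $t+r$ dividing arcs, and its positive and negative regions satisfy
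$$\chi(S_+)+\chi(S_-)=\chi(S)+t+r,\qquad\chi(S_+)-\chi(S_-)=\rot(K).$$
Since $|\tb(K)-\rot(K)|$ is small, $\chi(S_-)$ differs from $t$ by a small number.

The region $S_-$ has at least $\chi(S_-)$ disc components. Each is adjacent to a dividing arc, and each arc is adjacent to just one component of $S_-$. So at least $2\chi(S_-)-(t+r)$ of these discs are cut off by a single arc. At most $r$ of them lie along meridional boundary circles. Hence, for a suitable small $t_0$, every convex surface isotopic to $S$ relative to the boundary has at least $20$ negative half-discs along $K$.

Each half-disc gives a bypass, and thereby a negative destabilization of $\Lambda$. Two non-neighboring half-discs can be used simultaneously. So the two destabilized links are negative stabilizations of the same link along the same component, and they are isotopic. Thus all the half-discs of $S$ give one Legendrian type $d(S)$.

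This type does not change when $S$ is isotoped through convex surfaces. Nor does it change when a bypass is attached to $S$. Indeed, the attaching arc meets at most three dividing arcs, so a neighborhood of some half-disc is left untouched. By isotopy discretization~\cite{Ho3}, any two convex surfaces isotopic relative to their Legendrian boundary are connected by steps of these two kinds. So $d(S)$ depends only on the isotopy class of $S$.

Finally, any negative destabilization along $K$ is given by a bypass attached along the longitudinal ruling curve. The surface $S$ can be isotoped, relative to its boundary, to a convex surface containing this bypass. So the destabilized link has type $d(S)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{alg-th}]
Let $R_1$ and $R_2$ be given. Increase $t_0$, if necessary, so that all their components have $\tb\geqslant-t_0$. Stabilize both links negatively until every component has $\tb=-t_0$. The resulting diagrams have a small number of vertices.

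The transverse links are equivalent if and only if these two Legendrian links become equivalent after further negative stabilizations, necessarily equal in number on corresponding components. By Lemma~\ref{cancel-lem}, these stabilizations can be cancelled one by one. So the transverse links are equivalent if and only if the two Legendrian links are, and the algorithm of Section~\ref{alg-sec} decides this.
\end{proof}

\end{document}
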